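\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A short proof of exponential mixing]
{A short proof of exponential mixing for SPDEs with cylindrical stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the mixing theorems of Priola, Xu and Zabczyk
for semilinear equations with cylindrical $\alpha$-stable noise,
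$\alpha\in(0,2)$. We write the noise as a family of subordinated Brownian
motions and shift finitely many of them. Repeating the shift on dyadic time
intervals yields a Doeblin condition directly. The result is exponential
convergence in total variation for every bounded Lipschitz nonlinearity, with
noise coefficients that may decay like any power of the eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

We study the convergence to equilibrium of the equation
\begin{equation}\label{e:spde}
dX(t)=[AX(t)+F(X(t))]\,dt+dZ_t,\qquad X(0)=x,
\end{equation}
in a Hilbert space $H$. Here $A$ is diagonal and dissipative, $F$ is bounded
and Lipschitz, and $Z$ is the cylindrical $\alpha$-stable process of Priola
and Zabczyk \cite{PZ}.

The two main theorems of Priola, Xu and Zabczyk \cite{PXZ} state that
\eqref{e:spde} is strongly mixing, and that it is exponentially mixing on
$C^1_b$ functions if the supremum norm or the Lipschitz constant of $F$ is
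small. Priola, Shirikyan, Xu and Zabczyk \cite{PSXZ} removed the smallness and
passed to total variation, at the price of a stronger summability condition on
the noise. Chojnowska-Michalik and Goldys \cite{CG} removed that condition as
well; theirs is the simplest earlier proof known to us. All three papers take
irreducibility and the strong Feller property from \cite{PZ}, and much of the
work lies there. The first property comes from a support theorem. The second
comes from the equivalence of shifted products of stable laws, a gradient
estimate for the linear equation, a mild Kolmogorov equation and Galerkin
approximation. Moreover, the revised version of \cite{PZ} proves the strong
Feller property of \eqref{e:spde} only for $\alpha>1$; see
Remark~\ref{r:gradient}.

The proof below uses none of these tools, and it needs no tightness argument
or general ergodic theorem. Beyond the existence of the Markov process, it
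rests on subordination, the one-dimensional Cameron--Martin formula and
Jensen's inequality. Given the subordinators, a deterministic shift of the low
modes reduces the distance between two solutions by a fixed small factor in a
short time $\tau$. Its cost is the initial distance times a negative power of
$\tau$. Along dyadic intervals the distances shrink so fast that the costs
are summable. Hence the transition probabilities from any two points overlap,
by an amount bounded below in terms of the distance between the points.

The ingredients have the following sources. Conditioning on the subordinator
was used by Zhang \cite{Z} for derivative formulas. It was combined with a
change of measure by F.-Y.~Wang and J.~Wang \cite{WW}, and by L.~Wang and Zhang
\cite{WZ} for independent subordinators, to prove Harnack inequalities. These
two papers are the closest in method. They couple the solutions exactly by an
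adapted drift; in \cite{WW} this requires a regularized subordinator and a
noise coefficient with bounded inverse. Shifting only the low modes and
accepting a small error is the idea behind the asymptotic strong Feller
property of Hairer and Mattingly \cite{HM06}. Removing such an error by an
infinite iteration is the strategy of Lebeau and Robbiano \cite{LR} in control
theory; see \cite{LX} for the relation between the two subjects. The last step
is a variant of the proof of Harris' theorem in \cite{HM11}. Our contribution
is to combine these ideas in Proposition~\ref{p:overlap}, which replaces both
irreducibility and the gradient estimates.

Our main result, Theorem~\ref{t:main}, contains both theorems of \cite{PXZ}
for all $\alpha\in(0,2)$, under a weaker lower bound on the noise. It is
stated in Section~\ref{s:main}. Section~\ref{s:est} proves a moment bound and
the overlap estimate, and Section~\ref{s:proof} deduces the theorem from them.

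\section{Notations and main result}\label{s:main}

Let $H$ be a real separable Hilbert space with norm $|\cdot|$ and orthonormal
basis $(e_k)_{k\ge1}$, and let $x_k$ denote the coordinates of $x\in H$. We
write $B_b(H,\R)$ for the bounded Borel functions and $\|\cdot\|_0$ for the
supremum norm. For a finite signed measure $\nu$ put $\|\nu\|=|\nu|(H)$. By
regularity of Borel measures, any two probabilities on $H$ satisfy
\begin{equation}\label{e:tv}
\tfrac12\|\nu_1-\nu_2\|
=\sup\{\nu_1(f)-\nu_2(f):\ f:H\to[0,1]\text{ Lipschitz}\}.
\end{equation}

\begin{assumption}\label{a:main}
\leavevmode
\begin{itemize}
\item[(A1)] $Ae_k=-\gamma_ke_k$, where $0<\gamma_1\le\gamma_2\le\cdots$ and
$\gamma_k\to\infty$.
\item[(A2)] $F:H\to H$ is bounded and has a Lipschitz constant $L>0$.
\item[(A3)] $Z_t=\sum_k\beta_kz_k(t)e_k$, where the $z_k$ are independent
L\'evy processes with $\E e^{i\lambda z_k(t)}=e^{-t|\lambda|^\alpha}$,
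$0<\alpha<2$, and where $\beta_k>0$ and
$\sum_k\beta_k^\alpha/\gamma_k<\infty$.
\item[(A4)] $\sup_k\gamma_k^{1/\alpha-\sigma}/\beta_k<\infty$ for some
$\sigma>0$.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{PXZ}, except that $\sigma<1$ is required
there. Put $\theta=\max\{\sigma,1/\alpha\}$. Since $\gamma_k\ge\gamma_1$,
there is a constant $B$ such that
\begin{equation}\label{e:beta}
\beta_k^{-1}\le B\gamma_k^{\theta-1/\alpha},\qquad k\ge1.
\end{equation}

Under (A1)--(A3), equation \eqref{e:spde} has a unique mild solution
\begin{equation}\label{e:mild}
X(t,x)=e^{tA}x+\int_0^te^{(t-s)A}F(X(s,x))\,ds+Z_A(t),
\end{equation}
where $Z_A(t)=\int_0^te^{(t-s)A}dZ_s$, and this solution is a Markov process
\cite[Theorem 5.4]{PZ}. We set $P_tf(x)=\E f(X(t,x))$, denote the law of
$X(t,x)$ by $P_t(x,\cdot)$, and write $\nu P_t=\int P_t(x,\cdot)\,\nu(dx)$.
Subtracting two copies of \eqref{e:mild} gives
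\begin{equation}\label{e:sync}
|X(t,x)-X(t,y)|\le e^{-\gamma_1t}|x-y|+2\|F\|_0\min\{t,1/\gamma_1\}.
\end{equation}

\begin{remark}\label{r:path}
The solution can be constructed path by path. The coordinates
$\beta_k\int_0^te^{-\gamma_k(t-s)}dz_k(s)$ of $Z_A(t)$ are linear functionals
of the paths $z_k$, by integration by parts. For each $t$ they are almost
surely square summable, and we put $Z_A(t)=0$ when they are not. Since $F$ is
bounded and Lipschitz, Picard iteration solves \eqref{e:mild} for every path.
Thus $X(t,x)=\Phi_t(x,z)$, where $\Phi_t$ is a measurable function of $x$ and
of the restriction of $z=(z_k)$ to $[0,t]$.
\end{remark}

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:main}, equation \eqref{e:spde} has exactly one
invariant probability measure $\mu$. For every $p\in(0,\min\{\alpha,1\})$
there are constants $C,c>0$, independent of $x$ and $t$, such that
\begin{equation}\label{e:main}
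\|P_t(x,\cdot)-\mu\|\le Ce^{-ct}(1+|x|^p),\qquad x\in H,\ t\ge0.
\end{equation}
\end{theorem}

In particular,
\[
|P_tf(x)-\mu(f)|\le Ce^{-ct}(1+|x|^p)\|f\|_0,\qquad f\in B_b(H,\R).
\]
Letting $t\to\infty$ gives the strong mixing of \cite[Theorem 2.5]{PXZ}. Since
$\|f\|_0\le\|f\|_{C^1_b}$, we also obtain the exponential mixing of
\cite[Theorem 2.6]{PXZ}, without either of its smallness conditions.

\begin{example}
Let $A$ be the Dirichlet Laplacian in $L^2([0,\pi]^d)$, so that
$\gamma_k=|k|^2$ for $k\in\N^d$, and take $\beta_k=|k|^\beta$. Then (A4) holds
for large $\sigma$. Hence Theorem~\ref{t:main} applies to every bounded
Lipschitz $F$ as soon as $d+\alpha\beta<2$, which is the summability condition
in (A3). In \cite{PXZ} one also needs $2/\alpha-\beta<2$, and the two
conditions together force $d<2\alpha$.
\end{example}

\section{Moment and overlap estimates}\label{s:est}

\subsection{Subordination}
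The semigroup $P_t$ depends only on the law of $z$. We may therefore take
\[
z_k(t)=W_k(S_k(t)),\qquad
\E e^{-\lambda S_k(t)}=e^{-t(2\lambda)^{\alpha/2}}\quad(\lambda\ge0),
\]
where the $W_k$ are standard Brownian motions, the $S_k$ are
$\alpha/2$-stable subordinators, and all these processes are independent.
Indeed, $z_k$ is then a L\'evy process \cite[Theorem 30.1]{Sato} and
$\E e^{i\lambda z_k(t)}=\E e^{-\lambda^2S_k(t)/2}=e^{-t|\lambda|^\alpha}$.
Write $S=(S_k)$. The variable $S_k(t)$ has finite positive moments of all
orders below $\alpha/2$, and for $t>0$
\begin{equation}\label{e:inv}
\E\frac1{S_k(t)}=\int_0^\infty e^{-t(2\lambda)^{\alpha/2}}d\lambda
=c_\alpha t^{-2/\alpha},\qquad c_\alpha=\tfrac12\Gamma(1+2/\alpha).
\end{equation}

The following bound is well known; we include its proof.

\begin{lemma}\label{l:moment}
Let $0<p<\min\{\alpha,1\}$ and $V(x)=|x|^p$. There is $M>0$ such that
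$P_tV\le e^{-p\gamma_1t}V+M$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The coordinates of $Z_A(t)$ are independent and distributed as $c_kz_k(1)$,
where $c_k^\alpha=\beta_k^\alpha\int_0^te^{-\alpha\gamma_ks}ds
\le\beta_k^\alpha/(\alpha\gamma_k)$. Given $S$, the mean of
$\sum_kc_k^2z_k(1)^2$ is $\sum_kc_k^2S_k(1)$. This sum has the same Laplace
transform, and hence the same law, as $(\sum_kc_k^\alpha)^{2/\alpha}S_1(1)$.
By the conditional Jensen inequality,
\[
\E|Z_A(t)|^p\le
\Big(\sum_k\frac{\beta_k^\alpha}{\alpha\gamma_k}\Big)^{p/\alpha}\,
\E\big[S_1(1)^{p/2}\big]<\infty .
\]
To conclude, note that \eqref{e:mild} and $p<1$ give
\[
|X(t,x)|^p\le e^{-p\gamma_1t}|x|^p+(\|F\|_0/\gamma_1)^p+|Z_A(t)|^p.\qedhere
\]
\end{proof}

\subsection{The overlap estimate and its proof}
Fix
\[
\e=2^{-\theta-1},\qquad t_0=\frac{\e}{4L}.
\]

\begin{proposition}\label{p:overlap}
There is $K>0$ such that, for all $x,y\in H$ and $0<t\le t_0$,
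\[
\tfrac12\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-e^{-b-b^2},
\qquad b=Kt^{-\theta}|x-y|.
\]
\end{proposition}

The proposition follows by iterating one change of measure.

\begin{lemma}\label{l:shift}
There is $K_0>0$ with the following property. For all $x,y\in H$ and
$0<\tau\le t_0$ there are random variables $Y\in H$ and $\rho>0$ such that
\begin{itemize}
\item[(i)] $P_\tau g(x)=\E[\rho\,g(Y)]$ for all $g\in B_b(H,\R)$;
\item[(ii)] $|X(\tau,y)-Y|\le\e|x-y|$ almost surely;
\item[(iii)] $\E\min\{1,\rho\}\ge e^{-a-a^2}$, where
$a=K_0\tau^{-\theta}|x-y|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v=y-x$ and $\ell=\log(2/\e)$, and let $J=\{k:\gamma_k\tau\le\ell\}$ be
the finite set of low modes. Define
\[
I_k(t)=\int_0^te^{\gamma_ks}\,dS_k(s),\qquad
u_k=\frac{v_k}{\beta_kI_k(\tau)}\ \ (k\in J),\qquad u_k=0\ \ (k\notin J).
\]
The $u_k$ are functions of $S$. They are well defined because
$I_k(\tau)\ge S_k(\tau)>0$ almost surely. For $t\le\tau$ let
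\[
\tilde z_k(t)=z_k(t)+u_kS_k(t),\qquad Y(t)=\Phi_t(x,\tilde z).
\]
Set $Y=Y(\tau)$ and
\[
\rho=e^{-N-Q/2},\qquad N=\sum_{k\in J}u_kz_k(\tau),\qquad
Q=\sum_{k\in J}u_k^2S_k(\tau).
\]

(i) The Cameron--Martin formula says that, for a standard Brownian motion $W$
and constants $u\in\R$ and $T>0$, the process $W(s)+u\min\{s,T\}$ is a
standard Brownian motion under the density $e^{-uW(T)-u^2T/2}$. Apply it,
conditionally on $S$, to each $W_k$ with $k\in J$, taking $u=u_k$ and
$T=S_k(\tau)$. It shows that $\rho\,d\PP$ is a probability under which
$\tilde z$ has, on $[0,\tau]$, the law of $z$ under $\PP$. This is (i).

(ii) Let $U(t)=X(t,y)-Y(t)$. By \eqref{e:mild}, almost surely, for $t=\tau$
and for almost every $t\in[0,\tau]$,
\[
U(t)=h(t)+\int_0^te^{(t-s)A}\big[F(X(s,y))-F(Y(s))\big]\,ds,
\]
where $h_k(t)=e^{-\gamma_kt}(v_k-\beta_ku_kI_k(t))$. That is,
\[
h_k(t)=e^{-\gamma_kt}v_k\Big(1-\frac{I_k(t)}{I_k(\tau)}\Big)\ \ (k\in J),
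\qquad h_k(t)=e^{-\gamma_kt}v_k\ \ (k\notin J).
\]
Since $I_k$ is nondecreasing, $|h(t)|\le|v|$. At time $\tau$ the low modes
vanish, so $|h(\tau)|\le e^{-\ell}|v|=\e|v|/2$. The essential supremum $m$ of
$|U|$ on $[0,\tau]$ is finite because $F$ is bounded, and it satisfies
$m\le|v|+L\tau m$. As $L\tau\le\e/4<1/2$, we get $m\le2|v|$ and
\[
|U(\tau)|\le\e|v|/2+L\tau m\le\e|v|.
\]

(iii) For $k\in J$, \eqref{e:beta} and $\theta\ge1/\alpha$ give
$\beta_k^{-1}\le B(\ell/\tau)^{\theta-1/\alpha}$. Using
$I_k(\tau)\ge S_k(\tau)$ and \eqref{e:inv}, we find
\[
\E Q\le\sum_{k\in J}\frac{v_k^2}{\beta_k^2}\,\E\frac1{S_k(\tau)}
\le c_\alpha B^2\ell^{2\theta-2/\alpha}\,\tau^{-2\theta}|v|^2=a^2,
\]
with $K_0=\sqrt{c_\alpha}\,B\ell^{\theta-1/\alpha}$. Given $S$, the variable
$N$ is centred Gaussian with variance $Q$, so $\E|N|\le(\E Q)^{1/2}\le a$. By
Jensen's inequality,
\[
\E\min\{1,\rho\}\ge\E e^{-|N|-Q/2}\ge e^{-a-a^2}.\qedhere
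\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:overlap}]
Fix a Lipschitz function $f:H\to[0,1]$ and put
\[
q(t,r)=\inf_{|x-y|\le r}\big[P_tf(x)+P_t(1-f)(y)\big].
\]
Let $|x-y|\le r$ and $0<\tau\le t_0$. By the Markov property and parts (i)
and (ii) of Lemma~\ref{l:shift},
\begin{align*}
P_{2\tau}f(x)+P_{2\tau}(1-f)(y)
&=\E\big[\rho\,P_\tau f(Y)+P_\tau(1-f)(X(\tau,y))\big]\\
&\ge q(\tau,\e r)\,\E\min\{1,\rho\}.
\end{align*}
Hence, by part (iii),
\begin{equation}\label{e:step}
q(2\tau,r)\ge e^{-a-a^2}q(\tau,\e r),\qquad a=K_0\tau^{-\theta}r.
\end{equation}
Now let $K=K_0/\e$ and $b=Kt^{-\theta}r$. Apply \eqref{e:step} with
$\tau=2^{-j}t$ and radius $\e^{j-1}r$, for $j=1,\dots,n$. Since
$2^\theta\e=1/2$, the $j$th value of $a$ is $2^{-j}b$. Therefore
\[
q(t,r)\ge e^{-b-b^2}q(2^{-n}t,\e^nr).
\]
By \eqref{e:sync},
\[
q(2^{-n}t,\e^nr)\ge1-\operatorname{Lip}(f)\big(\e^nr+2^{1-n}t\|F\|_0\big),
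\]
and the right side tends to $1$ as $n\to\infty$. Thus $q(t,r)\ge e^{-b-b^2}$.
For $r=|x-y|$ this gives $P_tf(y)-P_tf(x)\le1-e^{-b-b^2}$, and \eqref{e:tv}
finishes the proof.
\end{proof}

\begin{remark}\label{r:gradient}
Since $1-e^{-b-b^2}\le2b$, the proposition contains the strong Feller estimate
\[
|P_tf(x)-P_tf(y)|\le4Kt^{-\theta}\|f\|_0\,|x-y|,\qquad 0<t\le t_0.
\]
No exponent below $1/\alpha$ is possible. Indeed, for $F=0$ and
$f(x)=\sin(t^{-1/\alpha}x_1)$, the characteristic function of $Z_A(t)$ gives
$|DP_tf(0)|\ge e^{-\beta_1^\alpha-\gamma_1t}\,t^{-1/\alpha}$. So the bound of
order $t^{-\sigma}$ in Lemma 4.3(ii) of the 2010 preprint of \cite{PXZ} fails
when $\sigma<1/\alpha$. For $\alpha\le1$ the true rate is not integrable at
$t=0$, which obstructs the method of the mild Kolmogorov equation. The
iteration above works for any exponent.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

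Let $V$ and $M$ be as in Lemma~\ref{l:moment}. By
Proposition~\ref{p:overlap} there is $\kappa\in(0,1)$ such that
\begin{equation}\label{e:doeblin}
\tfrac12\|P_{t_0}(x,\cdot)-P_{t_0}(y,\cdot)\|\le1-\kappa
\quad\text{whenever }|x-y|\le1+2\|F\|_0/\gamma_1 .
\end{equation}
Put $\eta=\kappa/(2M)$. Choose $s>0$ so that $\lambda=e^{-p\gamma_1s}$
satisfies $(2+\eta)\lambda\le\eta/2$, and let $T=s+t_0$. For every Borel
$f:H\to[0,1]$ and all $x,y\in H$ we have
\begin{equation}\label{e:pair}
P_Tf(x)-P_Tf(y)\le1-\kappa+\lambda\big(V(x)+V(y)\big).
\end{equation}
Indeed, if $e^{-\gamma_1s}|x-y|\le1$, then by \eqref{e:sync} we may apply
\eqref{e:doeblin} to $X(s,x)$ and $X(s,y)$, so the left side is at most
$1-\kappa$. Otherwise $\lambda(V(x)+V(y))\ge\lambda|x-y|^p>1$, and
\eqref{e:pair} is trivial.

Let $\nu$ be a signed measure with $\nu(H)=0$ for which
\[
\|\nu\|_*:=\|\nu\|+\eta\,|\nu|(V)
\]
is finite. Write $\nu=\frac12\|\nu\|(\nu_1-\nu_2)$ with mutually singular
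probabilities $\nu_1,\nu_2$. Integrate \eqref{e:pair} against
$\nu_1(dx)\nu_2(dy)$ and take the supremum over $f$. This gives the first of
the following inequalities, and Lemma~\ref{l:moment} gives the second:
\[
\|\nu P_T\|\le(1-\kappa)\|\nu\|+2\lambda|\nu|(V),\qquad
|\nu P_T|(V)\le M\|\nu\|+\lambda|\nu|(V).
\]
By the choice of $\eta$ and $\lambda$,
\[
\|\nu P_T\|_*\le(1-\kappa/2)\|\nu\|+(\eta/2)|\nu|(V)\le(1-\kappa/2)\|\nu\|_* .
\]
Markov operators do not increase $\|\cdot\|$. Hence, with
$c=-T^{-1}\log(1-\kappa/2)$,
\[
\|\nu P_t\|\le(1-\kappa/2)^{\lfloor t/T\rfloor}\|\nu\|_*
\le2e^{-ct}\|\nu\|_*,\qquad t\ge0.
\]

Take $\nu=\delta_x-P_r(0,\cdot)$ with $r\ge0$. Then
$\|\nu\|_*\le2+\eta(|x|^p+M)$ by Lemma~\ref{l:moment}, so
\begin{equation}\label{e:cauchy}
\|P_t(x,\cdot)-P_{t+r}(0,\cdot)\|\le Ce^{-ct}(1+|x|^p)
\end{equation}
with $C$ independent of $x$, $t$ and $r$. For $x=0$ this shows that
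$P_t(0,\cdot)$ is Cauchy in total variation as $t\to\infty$. Its limit $\mu$
is a probability measure, and it is invariant because
$\mu P_r=\lim_{t\to\infty}P_{t+r}(0,\cdot)=\mu$. Letting $r\to\infty$ in
\eqref{e:cauchy} gives \eqref{e:main}. Finally, if $\mu'$ is any invariant
probability and $f\in B_b(H,\R)$, then $\mu'(f)=\mu'(P_tf)\to\mu(f)$ by
dominated convergence. Hence $\mu'=\mu$. \qed

\end{document}
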